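# Descents, Minima and Stirling Duality on Wreath Products and Coxeter Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regev and Roichman realized two mutually inverse systems of Stirling numbers in the wreath product $C_a\wr S_n$. We show that they are the values at $t=1$ and $t=0$ of one matrix, which records the whole joint distribution of colored descents and colored right to left minima. Up to signs, this matrix is inverted by $t\mapsto1-t$. Both results are proved with the flag major index as a further parameter. The accompanying MacMahon type theorem is extended to signed ordered partitions with prescribed minima and inverse descents. Finally, the duality is extended to all finite Coxeter groups, and we determine the real arrangements to which our construction applies.

## 1 Introduction

Our starting point is the paper [RR] of Regev and Roichman. For a set $L$ of $\ell\ge1$ colors they defined two statistics on $C_a\wr S_n$: the number $\min_L$ of $L$-colored right to left minima, and the number $\mathrm{des}_L\ge\min_L$ of $L$-descents. They proved that the cardinalities of

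$$A_L(n,k)=\{\sigma\mid {\min}_L(\sigma)=k\},\qquad B_L(n,k)=\{\sigma\mid \mathrm{des}_L(\sigma)={\min}_L(\sigma)=k\}$$

are generalized Stirling numbers of the first and second kind, and that, once normalized, they form inverse matrices [RR, Theorems 1.1 and 1.2].

These cardinalities are only a marginal and the diagonal of the joint distribution. Here we treat the whole distribution. Put

$$e(\sigma)=\mathrm{des}_L(\sigma)-{\min}_L(\sigma),\qquad F_t(n,k)=\ell^{-n}\sum_{\sigma\in A_L(n,k)}t^{e(\sigma)},$$

so that $F_1$ and $F_0$ are the two systems of [RR].

**Theorem 1.1** (See Theorem 4.1 and Corollary 4.2.)
$$F_t(n,k)=\sum_j(1-t)^{n-j}\,t^{j-k}\,F_0(n,j)\,F_1(j,k).$$

The duality of [RR] is the case $t=0$ of the next theorem.

**Theorem 1.2** (See Theorem 5.1.) *For every $t$,*
$$\sum_j(-1)^{j-k}F_t(n,j)\,F_{1-t}(j,k)=\delta_{n,k}.$$

We prove both theorems with two more variables, which mark the flag major index and the minima whose color is not in $L$. For $S_n$, the joint distribution of descents and minima is classical [CS]. See [Li] for recent refinements, and [FH2] for records of signed permutations. When the minima are forgotten, Theorem 4.1 becomes a $q$-Frobenius formula, as in [ZZ, RW] for $S_n$ and in [DZ] for signed and colored permutations. To our knowledge, Theorem 4.1 and the duality $t\leftrightarrow1-t$ are new.

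In [RR, Corollary 7.5] it is also shown that length and flag major index are equi-distributed on $B_n=C_2\wr S_n$ when the positive and the negative minima are prescribed. Adin, Brenti and Roichman [ABR] prescribed instead the inverse descent set and the last letter. Foata and Han [FH1] prescribed the inverse descent set together with the minima. These results are contained in the case $z=0$ of the following theorem.

**Theorem 1.3** (See Theorem 6.2.) *On every subset of $B_n$ with prescribed inverse descent set, positive minima and negative minima,*
$$\sum_\sigma q^{\mathrm{len}(\sigma)}\prod_{i\in D(\sigma)}\bigl(1+zq^{-\kappa_i(\sigma)}\bigr)=\sum_\sigma q^{\mathrm{fmaj}(\sigma)}\prod_{i=1}^{|D(\sigma)|}\bigl(1+zq^{1-2i}\bigr).$$
*Here $D(\sigma)$ is the descent set, and $\kappa_i(\sigma)$ is a count of inversions attached to the descent $i$.*

This is a type $B$ analogue of an identity conjectured by Haglund, which was proved by Remmel and Wilson [RW] for permutations and by Wilson [W] for words. The bijection of [RW] preserves minima. The right hand side, summed over all of $B_n$, was evaluated in [DZ].

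In a general Coxeter group we replace the number of minima by the dimension of the face of a chamber that is nearest to a fixed generic point.

**Theorem 1.4** (See Theorem 7.2.) *With this statistic, Theorems 1.1 and 1.2 have analogues, indexed by flats, for every finite Coxeter group. For a real arrangement, these analogues hold at every generic point if and only if no two walls of a chamber form an obtuse angle.*

Two boundary cases were known. The value $t=1$ is due to Lofano and Paolini [LP] and Kabluchko [K]. The entry for the smallest flat is Theorem A of Bastidas, Hohlweg and Saliola [BHS].

Section 2 fixes notation and Section 3 develops the main tool. The joint distribution is computed in Section 4 and inverted in Section 5. Section 6 treats equi-distribution, and Section 7 treats Coxeter groups.

## 2 Preliminaries

**Colored permutations.** We view $\sigma\in C_a\wr S_n$ as a word $[\sigma(1),\dots,\sigma(n)]$. Each letter has a color in $\{0,\dots,a-1\}$ and an absolute value, and the absolute values form a permutation. After renaming colors, let
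$$L=\{0,\dots,\ell-1\},\qquad U=\{\ell,\dots,a-1\},\qquad u=a-\ell .$$
A letter $b$ is *positive* if its color is in $L$, and *negative* otherwise. Letters are compared as the integers $\pm|b|$, and $\sigma(0)=0$. Put
$$D(\sigma)=\{0\le i<n\mid\sigma(i)>\sigma(i+1)\},\qquad d(\sigma)=|D(\sigma)|,$$
$$\mathrm{fmaj}(\sigma)=a\sum_{i\in D(\sigma)}i+(\text{sum of the colors of }\sigma).$$
This order is the reverse of the order $<_L$ of [RR], so $\mathrm{des}_L=n-d$. For $a=2$ and $\ell=1$, $D$ is the Coxeter descent set of $B_n$, and fmaj is the version of the flag major index [AR] used in [RR].

**Right to left minima.** A letter is a *minimum* if all letters to its right have larger absolute value. Let $\min_L$ and $\min_U$ count the positive and the negative minima. Then $e=n-d-\min_L\ge0$ by [RR, Lemma 4.10].

Each word of length $n+1$ arises exactly once by inserting a letter of absolute value $n+1$ into a word of length $n$. The new letter is a minimum if and only if it is last. The status of the old letters does not change.

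**Stirling numbers.** Write $[m]=1+q+\dots+q^{m-1}$ and $Q=q^a$, and let ${p\brack j}$ be the Gaussian coefficient in base $Q$. Put
$$\theta_i=[ai]+y\,q^{ai}[u].$$
Define $S(n,k)$ and $c(n,k)$ by $S(0,k)=c(0,k)=\delta_{0,k}$ and
$$S(n,k)=\theta_kS(n-1,k)+S(n-1,k-1),$$
$$c(n,k)=\theta_{n-1}c(n-1,k)+c(n-1,k-1).$$
For $a=2$ and $\ell=y=1$ these are the type $B$ numbers of [SS]. The recurrences give
$$x^n=\sum_kS(n,k)\prod_{i=0}^{k-1}(x-\theta_i),\qquad\prod_{i=0}^{n-1}(x+\theta_i)=\sum_kc(n,k)x^k.\tag{1}$$
Hence the matrices $S(n,k)$ and $(-1)^{n-k}c(n,k)$ are inverse to each other.

## 3 Level Sequences on Colored Permutations

In this section we attach a function to each colored permutation, following the method of $P$-partitions [St, GG].

**Definition 3.1** A *level sequence* for $\sigma$ is a sequence of integers $0=h_0\le h_1\le\dots\le h_n$ with $h_i<h_{i+1}$ whenever $i\notin D(\sigma)$. The letter $\sigma(i)$ has *level* $h_i$. A letter of color $v$ and level $h$ has *exponent* $ah-\ell+v$. For an integer $p\ge0$ let
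$$\Omega_\sigma(p)=\sum q^{\text{sum of the exponents}},$$
summed over the level sequences with $h_n\le p$.

A word with a level sequence is the same thing as an assignment of a color and a level to each of $1,\dots,n$, in which positive letters have level at least $1$. To recover the word, sort by level, and decreasingly within each level. Comparing exponents gives the following.

**Fact 3.2** The possible exponents at levels $\le p$ are $0,1,\dots,ap+u-1$, and each determines the color and the level. If the last letter of a word has level $h$, then a new letter of larger absolute value precedes it if and only if the new exponent is less than $ah$.

Let
$$E_j(p)=q^{a\binom{j+1}2-\ell j}{p\brack j}.$$
These functions are linearly independent, because $E_j(p)$ vanishes exactly when $p<j$.

**Lemma 3.3** *For $\sigma\in C_a\wr S_n$,*
$$\Omega_\sigma=q^{\mathrm{fmaj}(\sigma)}\sum_jE_j\cdot\Bigl(\text{coefficient of }z^{n-j}\text{ in }\prod_{i=0}^{d(\sigma)-1}(1+zq^{-ai-\ell})\Bigr).$$

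**Proof.** Let $d=d(\sigma)$. Subtract from $h_i$ the number of indices in $\{0,\dots,i-1\}\setminus D(\sigma)$. What remains is an arbitrary weakly increasing sequence of $n$ integers between $0$ and $p-(n-d)$. The total subtracted is
$$\sum_{i\notin D(\sigma)}(n-i)=\binom{n+1}2-nd+\sum_{i\in D(\sigma)}i .$$
Hence
$$\Omega_\sigma(p)=q^{\mathrm{fmaj}(\sigma)-\ell n}\,Q^{\binom{n+1}2-nd}{p+d\brack n}.$$

By the $q$-binomial theorem, the coefficient of $z^m$ in the product is $q^{-\ell m}Q^{\binom{m+1}2-dm}{d\brack m}$. For $m+j=n$ we have
$$\binom{m+1}2-dm+\binom{j+1}2=\binom{n+1}2-nd+j(d-m).$$
The lemma therefore reduces to the $q$-Vandermonde identity
$${p+d\brack n}=\sum_{m+j=n}Q^{j(d-m)}{d\brack m}{p\brack j}.\qquad\square$$

Define two operators on functions of $p$:
$$R_+F(p)=\sum_{h=1}^pq^{ah-\ell}F(h-1),\qquad R_-F(p)=\sum_{h=0}^pq^{ah}F(h).$$
By Definition 3.1, appending a new letter of color $v$ changes $\Omega_\sigma$ into $q^vR_+\Omega_\sigma$ if $v\in L$, and into $q^{v-\ell}R_-\Omega_\sigma$ if $v\in U$. By Fact 3.2, the sum over all insertions of a new letter is $[ap+u]\,\Omega_\sigma$. The operator $R_-$ is needed only when $u\ge1$.

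**Lemma 3.4** *We have*
$$R_+E_j=E_{j+1},\qquad R_-E_j=q^{aj}E_j+q^{aj+\ell}E_{j+1},$$
$$[ap+u]\,E_j=[aj+u]\,E_j+[aj+a]\,E_{j+1}.$$

**Proof.** By Lemma 3.3, $E_j=\Omega_\sigma$ for the word $\sigma=[1,\dots,j]$ with all colors $0$. Append a letter of color $0$, respectively $\ell$, and apply Lemma 3.3 again. This gives the first two identities. The third follows, for $p\ge j$, from
$$[ap+u]-[aj+u]=q^{aj+u}[a(p-j)],\qquad[a(p-j)]{p\brack j}=[a(j+1)]{p\brack j+1}.$$
For $p<j$ both sides vanish. $\square$

## 4 "Colored" Stirling Numbers of Both Kinds

We now compute the joint distribution. For variables $\alpha,\beta$ put
$$M_{\alpha,\beta}(n,k)=\frac1{[\ell]^k\,q^{\ell(n-k)}}\sum_{\sigma\in A_L(n,k)}q^{\mathrm{fmaj}(\sigma)}\,y^{\min_U(\sigma)}\,\alpha^{e(\sigma)}\prod_{i=0}^{d(\sigma)-1}(\alpha+\beta q^{-ai}).$$

**Theorem 4.1** *For all $a$, $L$, $n$ and $k$,*
$$M_{\alpha,\beta}(n,k)=\sum_j\beta^{n-j}S(n,j)\,\alpha^{j-k}c(j,k).$$

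**Proof.** Let
$$\Phi_n=\sum_{\sigma\in C_a\wr S_n}x^{\min_L(\sigma)}y^{\min_U(\sigma)}\Omega_\sigma .$$
Then $\Phi_0=E_0$. An inserted letter is a minimum exactly when it is appended, so $\Phi_{n+1}=\mathcal T\Phi_n$, where
$$\mathcal T=[ap+u]+(x-1)[\ell]R_++(y-1)[u]R_- .$$
Since $[aj+u]=[aj]+q^{aj}[u]$ and $[aj+a]=[\ell]+q^\ell[aj+u]$, Lemma 3.4 gives
$$\mathcal TE_j=\theta_jE_j+([\ell]x+q^\ell\theta_j)E_{j+1}.$$
By induction on $n$,
$$\Phi_n=\sum_jS(n,j)\prod_{i=0}^{j-1}([\ell]x+q^\ell\theta_i)\,E_j .$$
Compare coefficients of the $E_j$, using Lemma 3.3. This yields
$$\sum_\sigma q^{\mathrm{fmaj}(\sigma)}x^{\min_L(\sigma)}y^{\min_U(\sigma)}\prod_{i=0}^{d(\sigma)-1}(1+zq^{-ai-\ell})=\sum_jz^{n-j}S(n,j)\prod_{i=0}^{j-1}([\ell]x+q^\ell\theta_i).$$
Extract the coefficient of $x^k$ by (1), put $z=q^\ell\beta/\alpha$, and multiply by $\alpha^{n-k}$. Since $e=n-k-d$ on $A_L(n,k)$, the theorem follows. $\square$

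**Corollary 4.2** *Let $q=y=1$, so that $\theta_i=ai+a-\ell$. Then*
$$F_t(n,k)=\ell^{k-n}\sum_j(1-t)^{n-j}t^{j-k}S(n,j)\,c(j,k).$$

**Proof.** Take $\alpha=t$ and $\beta=1-t$. $\square$

The values $t=1$ and $t=0$ give $\#A_L(n,k)=\ell^kc(n,k)$ and $\#B_L(n,k)=\ell^kS(n,k)$, which is [RR, Theorem 1.1]. Substituting these back gives Theorem 1.1.

Theorem 4.1 multiplies the two kinds of Stirling matrices in the order opposite to that of [RR, Theorem 8.4]; compare [RR, Remark 8.6]. The original order leads to the numbers $g=g_{a',d',r',\ell}$ defined by $g(0,k)=\delta_{0,k}$ and
$$g(n,k)=(a'n+d'k-r')\,g(n-1,k)+\ell\,g(n-1,k-1).$$
Only two subfamilies of these are realized in [RR]. For completeness we record a routine realization of the others. Up to normalization they are the numbers of [HS], for which other models are known [Sh].

Build $\sigma$ by inserting $1,\dots,n$ in turn. A letter that is not a minimum enters the current word $\bar\sigma$ between two positions $i$ and $i+1$. Call the letter *regular* if $i$ is among the first $\min_L(\bar\sigma)$ indices outside $D(\bar\sigma)$, and *irregular* otherwise. There are enough such indices because $e(\bar\sigma)\ge0$. Let reg and irr count these two kinds of letters.

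**Proposition 4.3** *With $a'=a\alpha$, $d'=a(\gamma-\alpha)$ and $r'=a\alpha-uy$,*
$$\sum_{\sigma\in A_L(n,k)}\alpha^{\mathrm{irr}(\sigma)}\gamma^{\mathrm{reg}(\sigma)}y^{\min_U(\sigma)}=g_{a',d',r',\ell}(n,k).$$
*If $a>\ell$, then every triple $(a',d',r')$ occurs.*

**Proof.** The insertions into a word of $A_L(n-1,k)$ that preserve $k$ have total weight
$$a(n-1-k)\alpha+ak\gamma+uy=a'n+d'k-r'.$$
The other $\ell$ insertions have weight $1$ and raise $k$ by one. For $u\neq0$ the map $(\alpha,\gamma,y)\mapsto(a',d',r')$ is invertible. $\square$

## 5 The Dual Systems

The lower triangular matrices $M_{\alpha,\beta}$ obey a composition law, of which duality is a special case.

**Theorem 5.1** *For all $\alpha,\beta,\gamma$, and for all $q$ and $y$,*
$$M_{\alpha,\beta}\,M_{\gamma,-\alpha}=M_{\gamma,\beta},\qquad M_{\alpha,\beta}^{-1}(n,k)=(-1)^{n-k}M_{\beta,\alpha}(n,k).$$

**Proof.** Let $\mathbf S_\beta=(\beta^{n-k}S(n,k))$ and $\mathbf c_\alpha=(\alpha^{n-k}c(n,k))$. Theorem 4.1 says that $M_{\alpha,\beta}=\mathbf S_\beta\mathbf c_\alpha$. By (1), $\mathbf c_\alpha$ and $\mathbf S_{-\alpha}$ are inverse to each other. This proves the first identity.

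For $\gamma=-\beta$ its right side is the identity matrix, so $M_{\alpha,\beta}^{-1}=M_{-\beta,-\alpha}$. Finally, $M_{\alpha,\beta}(n,k)$ is homogeneous of degree $n-k$ in $\alpha$ and $\beta$. $\square$

To obtain Theorem 1.2, set $q=y=1$, $\alpha=t$ and $\beta=1-t$, and conjugate by $\mathrm{diag}(\ell^n)$.

**Example 5.2** For $a=\ell=1$ and $1\le n,k\le4$,
$$F_t=\begin{pmatrix}1&&&\\1&1&&\\1+t&3&1&\\1+4t+t^2&7+4t&6&1\end{pmatrix}.$$
The first column consists of Eulerian polynomials. The matrices $F_0$ and $F_1$ are the two classical Stirling triangles.

## 6 Equi-distribution in $B_n=C_2\wr S_n$

Throughout this section $a=2$ and $\ell=1$. (For $a\ge3$, length and flag major index are not equi-distributed [AR].) Let $\mathrm{Min}_+(\sigma)$ and $\mathrm{Min}_-(\sigma)$ be the sets of absolute values of the positive and the negative minima. Let $\mathrm{neg}(\sigma)$ be the number of negative letters, and let $\mathrm{iD}(\sigma)=D(\sigma^{-1})$.

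**Definition 6.1** For letters $b,b'$ of $\sigma$ with $0<|b|<|b'|$, let
$$\chi(b,b')=\begin{cases}1&\text{if $b'$ is to the left of $b$,}\\0&\text{if $b'$ is to the right of $b$ and positive,}\\2&\text{if $b'$ is to the right of $b$ and negative.}\end{cases}$$
Put $\kappa(b)=\sum_{|b'|>|b|}\chi(b,b')$. For $i\in D(\sigma)$, let $b_i$ be whichever of $\sigma(i),\sigma(i+1)$ has the larger absolute value, and let $\kappa_i(\sigma)=1+\kappa(b_i)$.

The Coxeter length of $\sigma$ is the number of inversions of the word plus $\sum_{\sigma(i)<0}|\sigma(i)|$; see [ABR]. Equivalently,
$$\mathrm{len}(\sigma)=\mathrm{neg}(\sigma)+\sum_b\kappa(b).\tag{2}$$

**Theorem 6.2** *Let $\mathcal C$ be the set of all $\sigma\in B_n$ with given $\mathrm{iD}(\sigma)$, $\mathrm{Min}_+(\sigma)$ and $\mathrm{Min}_-(\sigma)$. Then*
$$\sum_{\sigma\in\mathcal C}q^{\mathrm{len}(\sigma)}\prod_{i\in D(\sigma)}\bigl(1+zq^{-\kappa_i(\sigma)}\bigr)=\sum_{\sigma\in\mathcal C}q^{\mathrm{fmaj}(\sigma)}\prod_{i=1}^{d(\sigma)}\bigl(1+zq^{1-2i}\bigr).$$

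For example, for $\mathcal C=\{[2,3,1],[-2,3,1],[3,-2,1],[-3,-2,1]\}$ both sides equal $q(q+z)([4]+z)$. The proof requires three lemmas.

### 6.1 Runs

**Lemma 6.3**

1. *If $i\in\mathrm{Min}_+$ then $i-1\notin\mathrm{iD}$. If $i\in\mathrm{Min}_-$ then $i-1\in\mathrm{iD}$.*
2. *Suppose that $i<n$ and that the letter $\pm(i+1)$ is not a minimum. If $i\in\mathrm{Min}_+$ then $i\in\mathrm{iD}$. If $i\in\mathrm{Min}_-$ then $i\notin\mathrm{iD}$.*

**Proof.** The number $\sigma^{-1}(i)$ is the position of the letter $\pm i$, taken with the sign of that letter. This letter is a minimum if and only if $|\sigma^{-1}(i)|>|\sigma^{-1}(j)|$ for all $j<i$. So in part 1 we have $|\sigma^{-1}(i)|>|\sigma^{-1}(i-1)|$, and in part 2 we have $|\sigma^{-1}(i)|>|\sigma^{-1}(i+1)|$. In both cases the sign of $\sigma^{-1}(i)$ decides the comparison. $\square$

A *run of length $m$* over $\bar\sigma\in B_n$ is a word $\sigma\in B_{n+m}$, obtained by $m$ insertions into $\bar\sigma$, such that
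$$\sigma^{-1}(n+1)<\dots<\sigma^{-1}(n+m).$$
The run is *inner* if no new letter is a minimum, or equivalently if no new letter is last. By Lemma 6.3:

$(*)$ *The runs are exactly the words obtained by appending at most one negative letter, then inserting an inner run, and then appending any number of positive letters.*

### 6.2 The Flag Major Index

Let $(-T;q)_r=(1+T)(1+qT)\cdots(1+q^{r-1}T)$. Define operators $G_m$ and $N_m$ by
$$\sum_mT^m\,G_mF(p)=(-T;q)_{2p+1}\,F(p),$$
$$\sum_mT^m\,N_mF(p)=\sum_{h=0}^p(-T;q)_{2h}\,\bigl(F(h)-F(h-1)\bigr),$$
where $F(-1)=0$.

**Lemma 6.4** *The sum of $\Omega_\sigma$ over the runs of length $m$ over $\bar\sigma$ is $G_m\Omega_{\bar\sigma}$. The sum over the inner runs is $N_m\Omega_{\bar\sigma}$.*

**Proof.** A positive letter at level $h$ has exponent $2h-1$, and a negative one has exponent $2h$. Order the exponents by
$$2p\prec2p-2\prec\dots\prec0\prec1\prec3\prec\dots\prec2p-1 .$$
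Letters of equal level are written in decreasing order. Checking the four choices of signs, we find that $\sigma^{-1}(i)<\sigma^{-1}(i+1)$ holds if and only if the exponent of $\pm i$ strictly precedes that of $\pm(i+1)$.

Fix a level sequence of $\bar\sigma$ with last level $h\le p$. Its extensions to runs of length $m$ then correspond to the $m$-subsets of $\{0,\dots,2p\}$. By Fact 3.2, the inner runs correspond to the $m$-subsets of $\{0,\dots,2h-1\}$. The level sequences of $\bar\sigma$ with last level $h$ have total weight $\Omega_{\bar\sigma}(h)-\Omega_{\bar\sigma}(h-1)$. $\square$

Apply Lemma 6.4 and $(*)$ to $\bar\sigma=[1,\dots,j]$. This shows that $G_m$ and $N_m$ preserve the span of the $E_j$, and that on this span
$$G_m=\sum_{\substack{\epsilon+r+s=m\\ \epsilon\in\{0,1\}}}R_+^{\,s}\,N_r\,R_-^{\,\epsilon}.\tag{3}$$

For $h\ge1$ we have
$$R_+F(h)-R_+F(h-1)=q^{2h-1}F(h-1),\qquad(-T;q)_{2h}=(1+T)(-qT;q)_{2h-1},$$
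while $R_+F(0)=0$. Together with $E_0=1$, this gives, for $m\ge1$,
$$N_mR_+=R_+\bigl(q^mG_m+q^{m-1}G_{m-1}\bigr),\qquad N_mE_0=0.\tag{4}$$

### 6.3 The Length

As in [RW, DZ], consider pairs $\pi=(\sigma,K)$ with $K\subseteq D(\sigma)$. Cut the word $0,\sigma(1),\dots,\sigma(n)$ after each position $i\notin K$ with $i<n$. This gives decreasing blocks $P_0,P_1,\dots,P_j$, where $j=n-|K|$ and $P_0$ begins with $0$. Every such sequence of blocks comes from exactly one pair. We call $\pi$ a *signed ordered partition*, and put
$$w(\pi)=\mathrm{len}(\sigma)-\sum_{i\in K}\kappa_i(\sigma),\qquad\psi(\pi)=q^{w(\pi)}E_j .$$

The *leaders* of $\pi$ are the letters of least absolute value in $P_1,\dots,P_j$. Within a block, absolute values first decrease and then increase. Hence $i\mapsto b_i$ is a bijection from $K$ onto the nonzero letters that are not leaders. By (2),
$$w(\pi)=\mathrm{neg}(\sigma)-|K|+\sum_{b\text{ a leader}}\kappa(b).$$

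A new letter $b'$ of largest absolute value either forms a new block or joins an old one. It joins at the left end if it is positive, and at the right end if it is negative. The old leaders remain leaders, and $w$ increases by
$$\sum_{b\text{ an old leader}}\chi(b,b')+\mathbf 1(b'<0)-\mathbf 1(b'\text{ joins an old block}).\tag{5}$$
An extension of $\pi$ by new letters is called a run, or an inner run, if its underlying word is one.

**Lemma 6.5** *The sums of $\psi$ over the extensions of $\pi$ by a positive minimum, by a negative minimum, and by an inner run of length $m$ are, respectively, $R_+\psi(\pi)$, $R_-\psi(\pi)$ and $N_m\psi(\pi)$.*

**Proof.** A positive minimum forms a new last block, and (5) equals $0$. A negative minimum joins $P_j$ or forms a new last block, and (5) equals $2j$ or $2j+1$. These values agree with Lemma 3.4.

For inner runs we use induction on $m$ and, for fixed $m$, on $j$. The case $m=0$ is trivial. If $m\ge1$ and $j=0$, then the first new letter is necessarily appended. So there are no inner runs, in agreement with (4).

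Now let $m,j\ge1$. Let $\pi'$ be obtained from $\pi$ by deleting $P_j$ and relabeling the absolute values in increasing order. By $(*)$, (3) and the induction hypothesis, the runs of length $r\le m$ over $\pi'$ have total weight $G_r\psi(\pi')$. Indeed, an inner run of length $m$ occurs in $(*)$ only directly over $\pi'$, which has fewer blocks than $\pi$.

In an inner run over $\pi$, no new block follows $P_j$, and no negative letter joins $P_j$. Suppose that a positive letter $b'<n+m$ joins $P_j$. Then the next letter $b'+1$ is positive and lies to its right, hence also in $P_j$. This is impossible, since blocks decrease. So there are two kinds of inner runs:

- All $m$ new letters lie to the left of $P_j$, where they form an arbitrary run over $\pi'$.
- The first $m-1$ new letters do so, and the positive letter $n+m$ joins $P_j$.

For each new letter to the left of $P_j$, the leader of $P_j$ raises (5) by $1$ over its value for $\pi'$. For the letter that joins $P_j$, (5) equals $1-1=0$. Restoring $P_j$ adds one block, which amounts to applying $R_+$. By (4), the required sum is
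$$q^{w(\pi)}R_+\bigl(q^mG_m+q^{m-1}G_{m-1}\bigr)E_{j-1}=q^{w(\pi)}N_mR_+E_{j-1}=N_m\psi(\pi).\qquad\square$$

**Proof of Theorem 6.2.** Let $\Psi_\sigma=\sum_{K\subseteq D(\sigma)}\psi(\sigma,K)$. The coefficient of $E_j$ in $\sum_{\mathcal C}\Psi_\sigma$ is the coefficient of $z^{n-j}$ on the left side of the theorem. By Lemma 3.3, the same holds for $\sum_{\mathcal C}\Omega_\sigma$ and the right side. So it suffices to prove that these two sums are equal.

Fix $\mathrm{Min}_+$ and $\mathrm{Min}_-$. Let $J_0$ be the set of $1\le i<n$ such that neither $i$ nor $i+1$ lies in their union. By Lemma 6.3, the part of iD outside $J_0$ is already determined. For $J\subseteq J_0$, let $\mathcal C_J$ consist of the words with these minima and with $\mathrm{iD}\cap J=\emptyset$.

The set $\mathcal C_J$ is built from the empty word by a fixed succession of steps of three kinds: append a positive letter, append a negative letter, or insert an inner run of prescribed length. By Section 3 and Lemmas 6.4 and 6.5, both $\sum_{\mathcal C_J}\Omega_\sigma$ and $\sum_{\mathcal C_J}\Psi_\sigma$ result from applying the same product of operators $R_+$, $R_-$, $N_m$ to $E_0$. They are therefore equal. Inclusion–exclusion on $J$ completes the proof. $\square$

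## 7 Realizations in Coxeter Groups

Let $\mathcal A$ be a finite set of linear hyperplanes in a Euclidean space $V$ of dimension $n$. Chambers and faces are closed cones. The flats of $\mathcal A$, including $V$, are ordered by reverse inclusion, with Möbius function $\mu$. For a flat $X$, let $\mathcal A^X$ be the arrangement induced on $X$, and let $v_X$ be the orthogonal projection of $v\in V$ onto $X$.

Call $v$ *generic* if $v_X\ne v_Y$ for all flats $Y\subsetneq X$. This excludes finitely many proper subspaces, and it implies that $v_X$ lies in no flat smaller than $X$.

Following [BHS], call $\mathcal A$ *sharp* if, for each chamber, the inward normals of its walls have pairwise nonpositive inner products. Reflection arrangements of finite Coxeter groups are sharp. In a sharp arrangement the normals of a chamber are linearly independent, since they also lie in an open half-space.

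Sharpness passes to $\mathcal A^X$. Indeed, on passing to a facet with unit normal $\nu_0$, the inner products of the other normals become $\langle\nu_i,\nu_j\rangle-\langle\nu_i,\nu_0\rangle\langle\nu_j,\nu_0\rangle\le0$.

**Definition 7.1** Fix a generic $v$. For a face $F$, let $Y(F)$ be the span of the smallest face containing the point of $F$ nearest to $v$, and let $m(F)=\dim Y(F)$. For a chamber $C$ of $\mathcal A^X$, let $\mathrm{des}(C)$ be the number of its walls in $X$ that separate it from $v_X$. Put
$$e(C)=\dim X-\mathrm{des}(C)-m(C),\qquad\mathcal M_t(X,Y)=\sum_Ct^{e(C)},$$
where the sum is over the chambers $C$ of $\mathcal A^X$ with $Y(C)=Y$.

**Theorem 7.2** *Let $\mathcal A$ be sharp and let $v$ be generic. Then always $e(C)\ge0$, and*
$$\mathcal M_t(X,Y)=\sum_{X\supseteq Z\supseteq Y}(1-t)^{\dim X-\dim Z}\,t^{\dim Z-\dim Y}\,|\mu(Z,Y)|,\tag{6}$$
$$\mathcal M_t^{-1}(X,Y)=(-1)^{\dim X-\dim Y}\,\mathcal M_{1-t}(X,Y).\tag{7}$$
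*If $\mathcal A$ is not sharp, then (6) fails for some generic $v$.*

We use the following theorem of Greene and Zaslavsky [GZ, Theorem 3.2]. Consider an arrangement in a space $Z$ whose hyperplanes intersect in $Y$, and a linear form that vanishes on $Y$ but on no other flat. Then the form is nonpositive on exactly $|\mu(Z,Y)|$ chambers. The next lemma is essentially in [LP, K].

**Lemma 7.3** *For flats $Y\subseteq Z$, exactly $|\mu(Z,Y)|$ faces $F$ spanning $Z$ satisfy $Y(F)=Y$.*

**Proof.** We have $Y(F)=Y$ if and only if $v_Y$ is the point of $F$ nearest to $v$. This means that $v_Y\in F$ and that the form $f=\langle v_Z-v_Y,\cdot\,\rangle$, which vanishes on $Y$, is nonpositive on $F$.

The hyperplanes of $\mathcal A^Z$ through $v_Y$ are those containing $Y$. Taking tangent cones at $v_Y$ matches the chambers of $\mathcal A^Z$ containing $v_Y$ with the chambers of this subarrangement, and preserves the condition $f\le0$. On a flat $Y'$ with $Y\subsetneq Y'\subseteq Z$, the form $f$ is represented by $v_{Y'}-v_Y\ne0$. Now apply the Greene–Zaslavsky theorem. $\square$

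**Proof of Theorem 7.2.** To prove (6) we may replace $(\mathcal A,v)$ by $(\mathcal A^X,v_X)$, so assume that $X=V$.

Let $x$ be the point of a chamber $C$ nearest to $v$. Then $v=x-\sum b_i\nu_i$ with $b_i\ge0$, where the $\nu_i$ are the inward normals of the walls through $x$. For the inward normal $\nu$ of any other wall, sharpness gives
$$\langle v,\nu\rangle\ge\langle x,\nu\rangle>0 .$$
So every wall separating $C$ from $v$ contains $x$, and in particular $e(C)\ge0$. Moreover, if $K$ is any set of separating walls, then the face $F=C\cap\bigcap_{H\in K}H$ has codimension $|K|$ and satisfies $Y(F)=Y(C)$.

Every face $F$ arises from exactly one such pair $(C,K)$. To see this, note that the chambers containing $F$ correspond to the chambers of the subarrangement of hyperplanes containing $F$. Exactly one of the latter is separated from $v$ by all of its walls, namely the one containing $-v$. By Lemma 7.3,
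$$\sum_{C:\,Y(C)=Y}(1+z)^{\mathrm{des}(C)}=\sum_{F:\,Y(F)=Y}z^{n-\dim F}=\sum_{Z\supseteq Y}z^{n-\dim Z}\,|\mu(Z,Y)| .$$
Put $z=(1-t)/t$ and multiply by $t^{n-\dim Y}$. This proves (6).

Next define matrices indexed by flats, with entries
$$\zeta_\beta(X,Y)=\beta^{\dim X-\dim Y},\qquad\mu_\alpha(X,Y)=\alpha^{\dim X-\dim Y}|\mu(X,Y)|$$
for $X\supseteq Y$, and zero otherwise. The sign of $\mu(X,Y)$ is $(-1)^{\dim X-\dim Y}$, so $\mu_\alpha^{-1}=\zeta_{-\alpha}$. By (6), $\mathcal M_t=\zeta_{1-t}\,\mu_t$. Hence $\mathcal M_t^{-1}=\zeta_{-t}\,\mu_{t-1}$, which is (7).

Finally, suppose that a chamber $C$ has two walls $H,H'$ whose inward normals satisfy $\langle\nu,\nu'\rangle>0$. Consider the points $v=x-b\nu$, where $x$ is in the relative interior of $C\cap H$ and $b\langle\nu,\nu'\rangle>\langle x,\nu'\rangle$. They form a nonempty open set, so one of them is generic. For this $v$ the nearest point of $C$ is $x$, and both $H$ and $H'$ separate $C$ from $v$. Thus $m(C)=n-1$ and $e(C)<0$. Then $\mathcal M_t(V,H)$ contains a negative power of $t$, and (6) fails. $\square$

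**Corollary 7.4** *Let $W$ be a finite Coxeter group of rank $n$, let $v$ be a generic point of its fundamental chamber $C_0$, and put $m(w)=m(wC_0)$. Then $n-\mathrm{des}(w)\ge m(w)$ for all $w\in W$, and*
$$\#\{w\mid m(w)=k\}=\sum_{\dim Y=k}|\mu(V,Y)|,$$
$$\#\{w\mid n-\mathrm{des}(w)=m(w)=k\}=\#\{Y\mid\dim Y=k\}.$$

**Proof.** The number of walls separating $wC_0$ from $C_0$ is the Coxeter descent number of $w$. Take $X=V$ in (6), and put $t=1$ and $t=0$. $\square$

The two counts are the Whitney numbers of the first and second kind. For $S_n$ acting on $\mathbb R^n$ and a suitable $v$, the statistic $m$ is the number of right to left minima [Go]. For $B_n$ the Whitney numbers are $c(n,k)$ and $S(n,k)$ with $\theta_i=2i+1$ [SS], so we recover the numbers of [RR].

**Remark 7.5** The converse in Theorem 7.2 concerns the nearest point statistic. We do not know whether another natural statistic serves for simplicial arrangements that are not sharp. We also have no $q$-analogue of (6) for general $W$.
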